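\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}
\newenvironment{proofclaim}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\title{Asymmetry in the concatenation of bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2019 Chudnovsky, Hompe, Scott, Seymour, and Spirkl introduced the following extremal problem. In a tripartite graph with parts $A,B,C$, suppose that the pair $(A,B)$ has relative minimum degree at least $x$ on both sides, and the pair $(B,C)$ has relative minimum degree at least $y$ on both sides. What proportion $\psi(x,y)$ of $A$ must some vertex of $C$ reach by two-edge paths? They proved that the analogous function for one-sided degree conditions is symmetric in $x$ and $y$, and left open whether $\psi$ is symmetric too. We show that it is not: on an explicit open set of pairs we have $\psi(x,y)=(1+x)/2>3/5\ge\psi(y,x)$. More generally, for every reduced fraction $p/q$ with $2\le p\le q-2$ there is a nonempty open set on which $\psi(y,x)\le p/q<\psi(x,y)$. The latter result rests on a stability argument that reduces the problem to one about weighted set systems.
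\end{abstract}

\maketitle

\section{Introduction}

One of the oldest minimum degree results for multipartite graphs is a theorem of Graver (see~\cite{BES}): a tripartite graph with parts of size $n$ and minimum degree greater than $n$ contains a triangle. Much less is understood when the degrees between different pairs of parts are prescribed separately. Chudnovsky, Hompe, Scott, Seymour, and Spirkl~\cite{CHSSS} studied this situation by placing degree conditions on two of the pairs and asking how many edges of the third pair would complete a triangle.

Let $x,y\in(0,1]$, and let $G$ be a finite tripartite graph with nonempty parts $A,B,C$ and no edges between $A$ and $C$. Following~\cite{CHSSS}, we call $G$ \emph{$(x,y)$-biconstrained} if
\begin{itemize}
\item[(a)] each vertex of $A$ has at least $x|B|$ neighbours in $B$, and each vertex of $B$ has at least $y|C|$ neighbours in $C$;
\item[(b)] each vertex of $B$ has at least $x|A|$ neighbours in $A$, and each vertex of $C$ has at least $y|B|$ neighbours in $B$.
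\end{itemize}
For $c\in C$, let $R(c)$ be the set of vertices of $A$ that share a neighbour with $c$, and put $r(G):=\max_{c\in C}|R(c)|/|A|$. Define $\psi(x,y)$ to be the infimum of $r(G)$ over all $(x,y)$-biconstrained graphs~$G$. Define $\phi(x,y)$ in the same way, but assuming (a) only.

The parts $A$ and $C$ play different roles in these definitions. Nevertheless, it was proved in~\cite{CHSSS}, by linear programming duality, that
\begin{align}\label{eq:phi}
\phi(x,y)=\phi(y,x)\qquad\text{for all } x,y\in(0,1].
\end{align}
The corresponding question for $\psi$ was left open there.

\begin{problem}\label{pro:sym}
Is $\psi(x,y)=\psi(y,x)$ for all $x,y\in(0,1]$?
\end{problem}

Several facts about $\psi$ are established in~\cite{CHSSS}. On the diagonal, $\psi(x,x)=1/k$ whenever $k\in\mathbb N$ and $1/(k+1)<x\le 1/k$. The easy bound
\begin{align}\label{eq:max}
\psi(x,y)\ge\max\{x,y\}
\end{align}
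always holds, and its cases of equality are governed by weighted regular bipartite graphs. In addition,~\cite{CHSSS} and Hompe~\cite{Hompe} give many sufficient conditions for $\psi(x,y)\ge z$, and for $\psi(x,y)<z$, when $z\in\{1/3,2/5,1/2,3/5,2/3,3/4\}$.

In this paper we answer Problem~\ref{pro:sym} in the negative. Our first result determines $\psi$ on an open region and shows that it takes smaller values on the reflection of that region.

\begin{theorem}\label{thm:explicit}
Let $1/5<x<1/4$ and $1-\sqrt{x}<y<1-2x$. Then
\[
\psi(y,x)\le \frac35<\frac{1+x}{2}=\psi(x,y).
\]
\end{theorem}

The range for $y$ is nonempty because $x<1/4$. For instance, $\psi(0.24,0.515)=0.62$, whereas $\psi(0.515,0.24)\le 0.6$.

Our second result shows that symmetry fails throughout the range of $\psi$.

\begin{theorem}\label{thm:rational}
Let $p,q$ be coprime integers with $2\le p\le q-2$. Then there is a nonempty open rectangle in $(0,1)^2$ all of whose points $(x,y)$ satisfy
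\[
\psi(y,x)\le \frac pq<\psi(x,y).
\]
\end{theorem}

Some restriction on $p/q$ is necessary: the conclusion is false for $1/q$ and for $2/3$ (see Section~\ref{sec:conclude}). For $z\in(0,1)$, write $L(z):=\{(x,y):\psi(x,y)\le z\}$. We call this set \emph{symmetric} if it is invariant under exchanging the two coordinates.

\begin{corollary}\label{cor:levels}
The set of all $z$ for which $L(z)$ is not symmetric contains a dense open subset of $(0,1)$. It also contains the interval $[3/5,5/8)$.
\end{corollary}

The lower bound in Theorem~\ref{thm:explicit} comes from a direct argument with two vertices of $C$. For Theorem~\ref{thm:rational} we use stability, in the spirit of the theorem of Andr\'asfai, Erd\H{o}s, and S\'os~\cite{AES}. A graph that nearly attains~\eqref{eq:max} is close to a blow-up of a bounded graph, and the minimum degree conditions make this description precise enough to give an exact conclusion.

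The blow-ups also explain the asymmetry. Let $x<y$. If $x$ is the degree between $B$ and $C$, then we can increase it slightly by resizing the classes in $B$ and $C$. This decreases $y$ a little but leaves $r(G)$ unchanged. If $x$ is the degree between $A$ and $B$, then the classes in $A$ must change as well, and this increases $r(G)$.

Questions of this type are closely related to the bipartite version of the Caccetta--H\"aggkvist conjecture due to Seymour and Spirkl~\cite{SS}. They also extend questions about sumsets. Indeed, if $A,B,C$ are copies of a finite abelian group and the two bipartite graphs are generated by sets $X$ and $Y$, then $|R(c)|=|X+Y|$ for every $c\in C$.

\subsection{Notation}
We write $[m]:=\{1,\dots,m\}$. For a vertex $v$ and a vertex set $X$, the set of neighbours of $v$ is $N(v)$, and $N(v,X):=N(v)\cap X$. If $X$ lies in one of the parts $A,B,C$, then $\|X\|$ denotes $|X|$ divided by the size of that part. For $a\in A$ we put $R(a):=\{c\in C: a\in R(c)\}$. To \emph{join} two sets is to add all edges between them. For $w\in\mathbb R^m$ and $S\subseteq[m]$, let $w(S):=\sum_{i\in S}w_i$.

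Note that $\psi$ is nondecreasing in each variable. Also, by double counting, the average of $\|R(a)\|$ over $A$ equals the average of $\|R(c)\|$ over $C$. In an $(x,y)$-biconstrained graph we have $\|R(c)\|\ge x$ and $\|R(a)\|\ge y$ for all $c$ and $a$, which gives~\eqref{eq:max}.

\subsection{Organization of paper}
Section~\ref{sec:cover} contains the lower bound needed for Theorem~\ref{thm:explicit}. In Section~\ref{sec:mu} we define a parameter $\mu(z)$ of weighted set systems, and in Section~\ref{sec:construct} we build graphs from these systems. The stability argument occupies Section~\ref{sec:stability}. We combine these ingredients in Section~\ref{sec:main}, and discuss the remaining levels in Section~\ref{sec:conclude}.

\section{The lower bound in Theorem~\ref{thm:explicit}}\label{sec:cover}

We look for two vertices of $C$ that have a common neighbour and together reach all of $A$.

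\begin{lemma}\label{lem:cover}
If $y>1/2$ and $(1-y)^2<x$, then $\psi(x,y)\ge(1+x)/2$.
\end{lemma}

\begin{proof}
Let $G$ be $(x,y)$-biconstrained. Choose $c,c'\in C$ independently and uniformly at random. A given vertex of $B$ is adjacent to neither of them with probability at most $(1-y)^2$. Hence we can fix $c,c'$, possibly equal, with
\[
\|B\setminus(N(c)\cup N(c'))\|\le(1-y)^2<x.
\]
Every vertex of $A$ then has a neighbour in $N(c)\cup N(c')$, so $R(c)\cup R(c')=A$.

Since $y>1/2$, the vertices $c$ and $c'$ have a common neighbour $b$, and $N(b,A)\subseteq R(c)\cap R(c')$. Therefore
\begin{align}\label{eq:two}
2r(G)\ge\|R(c)\cup R(c')\|+\|R(c)\cap R(c')\|\ge 1+x,
\end{align}
as required.
\end{proof}

\section{Balanced systems and the parameter $\mu(z)$}\label{sec:mu}

Let $z\in(0,1)$ be rational. A \emph{$z$-balanced system on $[m]$} is a pair $(w,\gamma)$, where $w\in\mathbb R^m$ has positive entries with sum $1$ and $\gamma$ is a probability distribution on the subsets of $[m]$, such that
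\begin{itemize}
\item[(B1)] $w(S)=z$ whenever $\gamma(S)>0$;
\item[(B2)] $\sum_{S\ni i}\gamma(S)=z$ for every $i\in[m]$.
\end{itemize}
This is a reformulation of the weighted regular bipartite graphs used in~\cite{CHSSS} to study equality in~\eqref{eq:max}. The system is \emph{rational} if all values of $w$ and $\gamma$ are rational.

Let $\mu(z)$ be the supremum of $\min_i w_i$ over all $m$ and all $z$-balanced systems on $[m]$. If $z=p/q$, then equal weights on $[q]$ and the uniform distribution on the $p$-subsets of $[q]$ show that $\mu(z)\ge 1/q$. We shall need an optimal system whose weights are \emph{not} all equal.

\begin{lemma}\label{lem:mu}
Let $z=p/q$, where $p,q$ are coprime and $2\le p\le q-2$. Then for some $m$ there is a rational $z$-balanced system $(w,\gamma)$ on $[m]$ with
\[
\min_i w_i=\mu(z)<1/m.
\]
\end{lemma}

\begin{proof}
We first check that the supremum is attained by a rational system. It suffices to consider systems with all weights at least $1/q$, and these have $m\le q$. So there are finitely many possibilities for $m$ and for the support $\cS$ of $\gamma$. Fix one that occurs. Maximizing $\min_i w_i$ subject to $w([m])=1$ and $w(S)=z$ for $S\in\cS$ is a feasible, bounded linear program with rational coefficients, so it has a rational optimal solution. The distributions on $\cS$ that satisfy (B2) form a nonempty rational polytope, which contains a rational point.

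Suppose that $\mu(z)>1/q$, and take a rational optimal system. If its weights were all equal to $1/m$, then (B1) would imply that $q$ divides $m$, giving $\mu(z)\le 1/q$. Thus its weights are not all equal, and $\mu(z)<1/m$.

Now suppose that $\mu(z)=1/q$. Put $m:=q-1$, $w_1:=2/q$ and $w_i:=1/q$ for $2\le i\le m$. Let $\gamma$ be the law of the following random set. With probability $z$, take $\{1\}$ together with a uniformly random $(p-2)$-subset of $[m]\setminus\{1\}$. Otherwise, take a uniformly random $p$-subset of $[m]\setminus\{1\}$. Both choices are possible because $2\le p\le q-2$. Condition (B1) holds, as does (B2) for $i=1$. Any other element is chosen with probability
\[
\frac{z(p-2)+(1-z)p}{q-2}=\frac{p-2z}{q-2}=z.
\]
So this system has the required properties.
\end{proof}

\section{Upper bound constructions}\label{sec:construct}

As in~\cite{CHSSS}, our examples are blow-ups of small weighted graphs. We specify only the relative size of each class within its part. All these sizes are rational, so they can be realized by a finite graph.

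In the first construction, the class sizes in $B$ and $C$ need not be the weights of the balanced system.

\begin{proposition}\label{prop:first}
Let $(w,\gamma)$ be a rational $z$-balanced system on $[m]$, let $x>0$, and let $0<y\le z$. Suppose that $\beta\in\mathbb Q^m$ has sum $1$, that $\beta_i\ge x$ for all $i$, and that $\beta(S)\ge y$ whenever $\gamma(S)>0$. Then $\psi(y,x)\le z$. If $\beta=w$, then also $\psi(x,y)\le z$.
\end{proposition}

\begin{proof}
Partition $A$ into classes $A_S$ with $\|A_S\|=\gamma(S)$. Partition $B$ and $C$ into classes $B_i$ and $C_i$ with $\|B_i\|=\|C_i\|=\beta_i$ for $i\in[m]$. Join $A_S$ to $B_i$ whenever $i\in S$, and join $B_i$ to $C_i$ for each~$i$.

A vertex of $A_S$ has $\beta(S)|B|\ge y|B|$ neighbours. By (B2), a vertex of $B$ has $z|A|\ge y|A|$ neighbours in $A$. All relative degrees between $B$ and $C$ are at least $\min_i\beta_i\ge x$. So the graph is $(y,x)$-biconstrained. For $c\in C_i$ we have $R(c)=\bigcup_{S\ni i}A_S$, and hence $\|R(c)\|=z$.

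A vertex $a\in A_S$ satisfies $\|R(a)\|=\beta(S)$, which equals $z$ when $\beta=w$. Exchanging the roles of $A$ and $C$ therefore proves the last assertion.
\end{proof}

For Theorem~\ref{thm:explicit} we use the $3/5$-balanced system on $[4]$ given by
\begin{align}\label{eq:system}
w=\left(\tfrac25,\tfrac15,\tfrac15,\tfrac15\right),\qquad
\gamma(\{1,2\})=\gamma(\{1,3\})=\gamma(\{1,4\})=\tfrac15,\qquad
\gamma(\{2,3,4\})=\tfrac25.
\end{align}

\begin{proposition}\label{prop:second}
Let $x$ be rational with $1/5<x<1/4$. Then
\[
\psi(1-2x,x)\le\frac35\qquad\text{and}\qquad\psi(x,1-2x)\le\frac{1+x}{2}.
\]
\end{proposition}

\begin{proof}
Take $\gamma$ as in~\eqref{eq:system} and put $\beta:=(1-3x,x,x,x)$. Every entry of $\beta$ is at least $x$. Moreover,
\begin{align}\label{eq:beta}
\beta(\{1,i\})=1-2x<\tfrac35<3x=\beta(\{2,3,4\})\qquad\text{for } i\in\{2,3,4\}.
\end{align}
The first inequality now follows from Proposition~\ref{prop:first}.

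For the second, partition $B$ into classes $B_i$ with $\|B_i\|=\beta_i$, and $C$ into classes $C_S$ with $\|C_S\|=\gamma(S)$. Partition $A$ into five classes with
\[
\|A_0\|=\frac{5x-1}{4},\qquad \|A_1\|=\frac{1-x}{2},\qquad \|A_2\|=\|A_3\|=\|A_4\|=\frac{1-x}{4}.
\]
Join $A_i$ to $B_i$ for $i\in[4]$, join $A_0$ to $B_2\cup B_3\cup B_4$, and join $B_i$ to $C_S$ whenever $i\in S$.

Each vertex of $A$ has at least $x|B|$ neighbours. A vertex $b\in B_1$ has $\|N(b,A)\|=(1-x)/2>x$, and every other $b\in B$ has $\|N(b,A)\|=(5x-1)/4+(1-x)/4=x$. By (B2) and~\eqref{eq:beta}, all relative degrees between $B$ and $C$ are at least $1-2x$. Thus the graph is $(x,1-2x)$-biconstrained.

If $c\in C_{\{1,i\}}$ then $R(c)=A_0\cup A_1\cup A_i$, and if $c\in C_{\{2,3,4\}}$ then $R(c)=A\setminus A_1$. In both cases $\|R(c)\|=(1+x)/2$.
\end{proof}

\section{A lower bound on $\psi(x,y)$ for $x>\mu(z)$}\label{sec:stability}

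The next proposition is the main step towards Theorem~\ref{thm:rational}. It is essential that $\eps$ does not depend on $x$, which may be arbitrarily close to $\mu(z)$.

\begin{proposition}\label{prop:gap}
For every rational $z\in(0,1)$ there exists $\eps>0$ such that $\psi(x,y)>z$ for all $x,y\in(0,1]$ with $x>\mu(z)$ and $y>z-\eps$.
\end{proposition}

\begin{proof}
Write $\mu:=\mu(z)>0$, and suppose that there is no such $\eps$. Then for each $n\in\mathbb N$ there are $x_n>\mu$ and $y_n>z-1/n$ with $\psi(x_n,y_n)\le z$. Put
\[
\delta_n:=(x_n-\mu)/n,
\]
so that $0<\delta_n<1/n$, and choose an $(x_n,y_n)$-biconstrained graph $G_n$ with $r(G_n)\le z+\delta_n$. Since $y_n\le r(G_n)$, we have $y_n\to z$.

From now on we omit the index $n$ from $G,x,y,\delta$. We shall pass to subsequences, keeping the original indices, and we assume that $n$ is large. All $o(1)$ terms are uniform over the vertices of~$G$. Our aim is to find a $z$-balanced system whose weights all exceed $\mu$.

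Define a pseudometric on $B$ by $\rho(b,b'):=\|N(b,C)\,\triangle\,N(b',C)\|$.

\begin{claim}\label{clm:cluster}
Every $b\in B$ satisfies $\|N(b,C)\|=z+o(1)$. Moreover, along a subsequence there are a fixed integer $m$, vertices $b_1,\dots,b_m\in B$ and a partition $B=B_1\cup\dots\cup B_m$ such that
\begin{itemize}
\item[(i)] $\rho(b,b_i)=o(1)$ for all $i\in[m]$ and $b\in B_i$;
\item[(ii)] $\rho(b_i,b_j)$ has a positive limit for all distinct $i,j\in[m]$.
\end{itemize}
\end{claim}

\begin{proofclaim}
Put $\eta:=2/(\mu n)$. The numbers $\|R(a)\|-y$, for $a\in A$, are nonnegative, and their average is at most $r(G)-y<2/n$. By Markov's inequality, at most $\mu|A|$ of them exceed $\eta$.

Let $b\in B$. As $x>\mu$, some $a\in N(b,A)$ has $\|R(a)\|\le y+\eta$. For every $b'\in N(a)$, including $b$ itself, $N(b',C)$ is a subset of $R(a)$ with $\|N(b',C)\|\ge y$. This proves the first assertion. It also shows that $\rho(b,b')\le 2\eta$ for all $b'\in N(a)$. Hence every closed ball of radius $2\eta$ in $B$ contains more than $\mu|B|$ vertices.

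Take a maximal set of vertices of $B$ with pairwise distances greater than $4\eta$. The closed balls of radius $2\eta$ around them are disjoint, so there are fewer than $1/\mu$ of them. By maximality, every vertex of $B$ is within distance $4\eta$ of one of them. Pass to a subsequence along which their number is constant and all their pairwise distances converge. Having limiting distance zero is an equivalence relation; let $b_1,\dots,b_m$ represent its classes. Then (ii) holds, and (i) holds if we assign each vertex of $B$ to a nearest $b_i$.
\end{proofclaim}

Define the \emph{type} of $c\in C$ to be $\{i\in[m]: b_i\in N(c)\}$. Passing to a further subsequence, we may assume that for each $S\subseteq[m]$ the proportion of vertices of type $S$ tends to a limit $\gamma(S)$. Let
\[
\cS:=\{S\subseteq[m]:\gamma(S)>0\}\qquad\text{and}\qquad g:=\min_{S\in\cS}\gamma(S).
\]
Thus $\gamma$ is a probability distribution, and $\gamma,\cS,g$ do not depend on $n$. By Claim~\ref{clm:cluster},
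\begin{align}\label{eq:marginal}
\sum_{S\ni i}\gamma(S)=z\qquad\text{for all } i\in[m].
\end{align}
For distinct $i,j$, Claim~\ref{clm:cluster}(ii) shows that some member of $\cS$ contains exactly one of $i$ and $j$. By~\eqref{eq:marginal}, the sets containing $i$ but not $j$ have the same total probability as those containing $j$ but not $i$. Consequently,
\begin{align}\label{eq:separate}
\text{for all distinct $i,j\in[m]$ there exists $S\in\cS$ with $j\in S$ and $i\notin S$.}
\end{align}

Each $a\in A$ has more than $\mu|B|/m$ neighbours in some $B_i$. Assigning $a$ to one such index $i$ gives a partition $A=A_1\cup\dots\cup A_m$. Put $\alpha_i:=\|A_i\|$, and write $A(S):=\bigcup_{i\in S}A_i$.

The errors in Claim~\ref{clm:cluster} may be far larger than $x-\mu$. However, they do not appear in the next claim, whose error terms are proportional to $\delta$.

\begin{claim}\label{clm:weights}
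We have $|\alpha(S)-z|\le\delta/g$ for all $S\in\cS$, and $\alpha_j\ge x-m\delta/g$ for all $j\in[m]$.
\end{claim}

\begin{proofclaim}
Call a pair $(b,c)\in B_i\times C$ \emph{irregular} if $c$ is adjacent to exactly one of $b$ and $b_i$. By Claim~\ref{clm:cluster}(i), there are $o(|B||C|)$ irregular pairs. So only $o(|C|)$ vertices of $C$ lie in at least $\mu|B|/m$ irregular pairs. For each $S\in\cS$ we may therefore choose a vertex $c_S$ of type $S$ that lies in fewer than $\mu|B|/m$ irregular pairs.

If $i\in S$, then $c_S$ has fewer than $\mu|B|/m$ non-neighbours in $B_i$, so it shares a neighbour with every vertex of $A_i$. Thus $A(S)\subseteq R(c_S)$, and in particular $z+\delta-\alpha(S)\ge0$. On the other hand,~\eqref{eq:marginal} gives the identity
\[
\sum_{S\in\cS}\gamma(S)\bigl(z+\delta-\alpha(S)\bigr)
=z+\delta-\sum_{i\in[m]}\alpha_i\sum_{S\ni i}\gamma(S)=\delta.
\]
Hence $0\le z+\delta-\alpha(S)\le\delta/g$ for every $S\in\cS$. As $g\le1$, this proves the first assertion. Since $\|R(c_S)\|\le z+\delta$, it also gives
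\begin{align}\label{eq:excess}
\|R(c_S)\setminus A(S)\|\le\delta/g\qquad\text{for all } S\in\cS.
\end{align}

Now fix $j\in[m]$. Given $i\ne j$, choose $S$ as in~\eqref{eq:separate}. Then $c_S$ is adjacent to $b_j$, so $N(b_j,A_i)\subseteq R(c_S)\setminus A(S)$. By~\eqref{eq:excess}, we get $\|N(b_j,A_i)\|\le\delta/g$. It follows that
\[
\alpha_j\ge\|N(b_j,A)\|-\sum_{i\ne j}\|N(b_j,A_i)\|\ge x-m\delta/g. \qedhere
\]
\end{proofclaim}

Consider the linear equations in $w\in\mathbb R^m$ given by
\begin{align}\label{eq:linear}
w([m])=1,\qquad w(S)=z\quad(S\in\cS).
\end{align}
Write them as $Mw=v$, where neither $M$ nor $v$ depends on $n$. By Claim~\ref{clm:weights}, every entry of $v-M\alpha$ has absolute value at most $\delta/g$, which tends to zero. The image of $M$ is closed, so it contains $v$. Fix a linear map $P$ from this image to $\mathbb R^m$ such that $MP$ is the identity. Then $w:=\alpha+P(v-M\alpha)$ solves~\eqref{eq:linear}, and $|w_i-\alpha_i|\le K\delta$ for all $i$, with $K$ independent of $n$.

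For large $n$, Claim~\ref{clm:weights} now yields
\[
w_i\ge x-\left(K+\frac mg\right)\delta>x-n\delta=\mu\qquad\text{for all } i\in[m].
\]
By~\eqref{eq:marginal} and~\eqref{eq:linear}, the pair $(w,\gamma)$ is a $z$-balanced system. This contradicts the definition of~$\mu$.
\end{proof}

\section{Proofs of the main results}\label{sec:main}

It remains to compare our lower bounds with the constructions.

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
The hypotheses give $(1-y)^2<x<1/4$, and so $y>1/2$. Hence $\psi(x,y)\ge(1+x)/2>3/5$ by Lemma~\ref{lem:cover}.

Let $x'>x$ be rational and close enough to $x$ that $x'<1/4$ and $y<1-2x'$. By monotonicity and Proposition~\ref{prop:second},
\[
\psi(y,x)\le\psi(1-2x',x')\le\frac35
\qquad\text{and}\qquad
\psi(x,y)\le\psi(x',1-2x')\le\frac{1+x'}{2}.
\]
Letting $x'$ tend to $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rational}]
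Put $z:=p/q$. Take $m$ and $(w,\gamma)$ from Lemma~\ref{lem:mu}, and take $\eps$ from Proposition~\ref{prop:gap}; we may assume that $\eps<z$. Choose a rational $\lambda\in(0,\eps)$ and define
\[
\beta_i:=(1-\lambda)w_i+\frac{\lambda}{m},\qquad
x_0:=(1-\lambda)\mu(z)+\frac{\lambda}{m},\qquad
y_0:=(1-\lambda)z.
\]
Then $\beta$ is rational with sum $1$, each $\beta_i$ is at least $x_0$, and $\beta(S)\ge y_0$ whenever $\gamma(S)>0$. Proposition~\ref{prop:first} gives $\psi(y_0,x_0)\le z$.

We have $x_0>\mu(z)$ because $\mu(z)<1/m$, and $y_0>z-\eps$ because $\lambda<\eps$. So the open rectangle $(\mu(z),x_0)\times(z-\eps,y_0)$ is nonempty. At each of its points, $\psi(y,x)\le z$ by monotonicity, and $\psi(x,y)>z$ by Proposition~\ref{prop:gap}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:levels}]
If $\psi(y,x)\le z<\psi(x,y)$, then $L(z')$ is not symmetric for any $z'$ in the interval $[z,\psi(x,y))$. The fractions covered by Theorem~\ref{thm:rational} are dense in $(0,1)$, so the interiors of the corresponding intervals have dense union. The second assertion follows from Theorem~\ref{thm:explicit} by letting $x$ tend to $1/4$.
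\end{proof}

\section{Concluding remarks}\label{sec:conclude}

We have shown that the symmetry~\eqref{eq:phi} does not extend to the biconstrained setting. Our results also separate the two functions. Indeed, every pair $(x,y)$ in Theorem~\ref{thm:explicit} or Theorem~\ref{thm:rational} satisfies
\[
\phi(x,y)=\phi(y,x)\le\psi(y,x)<\psi(x,y).
\]

Theorem~\ref{thm:explicit} shows that the supremum of $|\psi(x,y)-\psi(y,x)|$ is at least $1/40$, and we do not know its true value. In all our examples, $\psi$ is larger when its first argument is the smaller one. Is $\psi(x,y)\ge\psi(y,x)$ whenever $x\le y$?

The rational levels not covered by Theorem~\ref{thm:rational} are $1/q$ and $1-1/q$. By~\eqref{eq:max} and the example of $q$ disjoint two-edge paths, $L(1/q)=(0,1/q]^2$, which is symmetric. We have not determined whether $L(1-1/q)$ is symmetric for $q\ge4$. The case $q=3$ can be settled by the method of Section~\ref{sec:cover}; see~\cite{CHSSS,Hompe} for closely related bounds at the levels $2/3$ and $3/4$.

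\begin{proposition}\label{prop:twothirds}
We have $\psi(x,y)\le2/3$ if and only if either $\max\{x,y\}\le1/2$, or $\min\{x,y\}\le1/3$ and $\max\{x,y\}\le2/3$. In particular, $L(2/3)$ is symmetric.
\end{proposition}

\begin{proof}
We have just seen that $\psi(1/2,1/2)=1/2$. Equal weights on $[3]$ and the uniform distribution on its $2$-subsets form a $2/3$-balanced system. So Proposition~\ref{prop:first} shows that $\psi(1/3,2/3)$ and $\psi(2/3,1/3)$ are at most $2/3$. This proves sufficiency.

For necessity, by~\eqref{eq:max} it is enough to show that $\psi(x,y)>2/3$ when $\min\{x,y\}>1/3$ and $\max\{x,y\}>1/2$. If $y>1/2$, this follows from Lemma~\ref{lem:cover}. So let $x>1/2$ and $1/3<y\le1/2$, and let $G$ be $(x,y)$-biconstrained. We show that
\[
r(G)\ge\min\left\{\frac34,\ \frac{1-y}{2-3y}\right\},
\]
which suffices because the right-hand side exceeds $2/3$.

Write $c\sim c'$ if $c,c'\in C$ have a common neighbour. If some such pair has $R(c)\cup R(c')=A$, then $r(G)>3/4$ by the calculation in~\eqref{eq:two}. We may therefore assume that $c\sim c'$ implies $\|N(c)\cup N(c')\|\le1-x<1/2$, and hence $\|N(c)\setminus N(c')\|<1/6$. If $c\sim c'$ and $c\sim c''$, then $\|N(c)\|>1/3$ forces $N(c')\cap N(c'')\ne\emptyset$. Thus $\sim$ is an equivalence relation.

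Each class contains $N(b,C)$ for some $b\in B$, so it has at least $y|C|$ elements. There are therefore at most two classes. Averaging as in Lemma~\ref{lem:cover} gives $c,c'$ with $\|N(c)\cup N(c')\|\ge1-(1-y)^2>1/2$. So there are exactly two classes, say $C_1$ and $C_2$. Their neighbourhoods $B_1,B_2$ partition $B$, and we may assume that $\|B_1\|\le1/2$. Every $a\in A$ then has a neighbour in $B_2$, and hence
\[
|R(a)\cap C_2|\ge y|C|\ge\frac{y}{1-y}\,|C_2|.
\]

Fix $c_1\in C_1$. For each $c_2\in C_2$ we have $\|N(c_1)\cup N(c_2)\|\ge 2y>1-x$, so $A\setminus R(c_1)\subseteq R(c_2)$. Averaging $\|R(c_2)\|$ over $C_2$, we obtain
\[
r(G)\ge 1-\|R(c_1)\|+\frac{y}{1-y}\,\|R(c_1)\|\ge 1-\frac{1-2y}{1-y}\,r(G).
\]
This rearranges to $r(G)\ge(1-y)/(2-3y)$, as required.
\end{proof}

\end{document}
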